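\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of the Lazarsfeld-Rao Property]{Failure of the Lazarsfeld-Rao Property in Every Liaison Class of Codimension at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C40, 14M06, 13D40}

\begin{abstract}
Even liaison classes of codimension two in projective space have the Lazarsfeld-Rao property: each member arises from a minimal one by basic double links and a deformation. We ask whether complete intersection liaison classes of higher codimension have this structure, and we prove that none of them does. Every even class of codimension at least three contains subschemes of arbitrarily large degree that cannot be reached from a minimal member by ascending biliaisons and deformations with constant cohomology, performed in any order. If the class has a reduced member, these subschemes can be taken to be reduced. The obstruction involves only Hilbert functions. As a consequence we answer a question of Huneke and Ulrich: in three or more variables there are zero-dimensional homogeneously licci ideals whose Hilbert function is not that of any licci monomial ideal.
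\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_0,\ldots,x_n]$, where $k$ is an infinite field, and consider subschemes of $\PP^n$ whose ideals are unmixed of height $c$. Two of them are \emph{linked} if each is the residual of the other in a complete intersection of codimension $c$. The subschemes reached from a given one by an even number of links form an \emph{even liaison class}. One says that $V'$ is obtained from $V$ by an (elementary) \emph{biliaison of height $e$} if
$$I_{V'}/C\cong (I_V/C)(-e)$$
for some homogeneous complete intersection $C\subset I_V\cap I_{V'}$ of height $c-1$. The biliaison is \emph{ascending} if $e\geq 0$ and \emph{descending} if $e<0$. The simplest example is a \emph{basic double link}, $I_{V'}=C+G\cdot I_V$, where $G$ is a form that is regular modulo $C$.

Within an even class $\cL$ the deficiency modules are constant up to a shift. If they are not all zero, there is a leftmost shift that occurs, and we write $\cL^h$ for the set of members whose modules lie $h$ places to the right of it. The members of $\cL^0$ are called \emph{minimal}. (In an arithmetically Cohen-Macaulay class we use this word for the members of least degree.) Following Bolondi and Migliore \cite{BM}, the class has the \emph{Lazarsfeld-Rao property} if its minimal members are deformations of one another, and every member is obtained from a minimal one by basic double links followed by a deformation. The deformations are required to have constant cohomology.

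Lazarsfeld and Rao \cite{LR} found this structure in the class of a general space curve of large degree. It was then established throughout codimension two \cite{BBM,MDP,Na,No}. Strano \cite{St} and Hartshorne \cite[2.4]{H3} sharpened the result: in codimension two, any subscheme that is not of least degree in its class admits a descending biliaison. It is natural to ask which even classes of higher codimension have the Lazarsfeld-Rao property, or at least are generated from their minimal members by ascending biliaisons and deformations. To our knowledge this has remained open. We show that there are no such classes.

Two kinds of negative results were known. The first concerns Gorenstein liaison. Hartshorne \cite{H2} found curves in $\PP^4$ that are not obtained from a minimal curve by ascending Gorenstein biliaisons, and by \cite{HSS} a general set of at least $56$ points in $\PP^3$ has no descending Gorenstein biliaison. This does not decide our question, because such a scheme may well be minimal in its much smaller complete intersection class.

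The second concerns homogeneously licci ideals, those that can be joined to a complete intersection by homogeneous links. Huneke, Migliore, Nagel and Ulrich \cite{HMNU} showed that links of smallest degree need not lead to a complete intersection. Keyton \cite{K} showed the same for all chains of links of nonincreasing degrees. However, the examples of \cite[3.2]{HMNU} are themselves basic double links of complete intersections. Keyton's examples have the Hilbert functions of licci monomial ideals, and hence of iterated basic double links. This supported a positive answer to a question of Huneke and Ulrich \cite{HU}: does every zero-dimensional homogeneously licci ideal have the Hilbert function of a licci monomial ideal?

Our method comes from \cite{HMNU}. There one finds a numerical condition that forces the forms of low degree in an ideal to have a common factor, and shows that minimal double linkage reproduces the condition. Graded Betti numbers, which are used in \cite{HMNU}, can change under deformation. In Section 2 we therefore use a condition on Hilbert functions, and we prove that it is reproduced by \emph{every} descending biliaison as long as the common factor has positive degree.

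In Section 3 we start from an arbitrary subscheme $V_0$ of codimension $c\geq 3$ and perform three explicit biliaisons, of heights $2$, $1$ and $-1$. No sequence of descending biliaisons and deformations leads from the resulting scheme back to $V_0$, or to any minimal member of the class. Thus the Lazarsfeld-Rao property fails in every class, and it fails in $\cL^h$ for every $h\geq2$. Taking $V_0$ to be a point, we obtain a negative answer to the question of Huneke and Ulrich. In Section 4 two further biliaisons produce examples that are reduced whenever $V_0$ is. The choice of these biliaisons was suggested by the description of links in terms of Weyl groups due to Guerrieri, Ni and Weyman \cite{GNW}, but our proofs do not use that theory.

Background on liaison and on the Lazarsfeld-Rao property can be found in \cite{Mi} and \cite{MN}, and background on Hilbert functions in \cite{BH}.

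\section{A Condition Preserved by Descending Biliaison}

The goal of this section is a numerical criterion that prevents a scheme from being simplified by descending biliaisons.

We fix $3\leq c\leq n$ and set $\delta=n+1-c$. By a \emph{scheme} we mean a nonempty subscheme $V\subset\PP^n$ whose ideal $I_V$ is unmixed of height $c$. We write the Hilbert series of $S/I_V$ as $P_V(z)/(1-z)^{n+1}$. The deficiency modules are $M^i(V)=H^i_\m(S/I_V)$ for $i<\delta$, where $\m=(x_0,\ldots,x_n)$. Two schemes have the \emph{same cohomology} if their Hilbert functions agree, and so do those of their deficiency modules. The ideal generated by the forms of degree at most $j$ in a homogeneous ideal $I$ is written $I_{\leq j}$.

Suppose $V'$ is obtained from $V$ by a biliaison of height $e$ on a complete intersection $C$ of type $(d_1,\ldots,d_{c-1})$. Then
\begin{equation}\label{bil}
P_{V'}=z^eP_V+(1-z^e)\prod_{i=1}^{c-1}(1-z^{d_i}),\qquad M^i(V')\cong M^i(V)(-e).
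\end{equation}
The second formula holds because $M^i(V)\cong H^{i+1}_\m(I_V/C)$, the ring $S/C$ being Cohen-Macaulay of dimension $\delta+1$. The first one gives $\deg V'=\deg V+e\,d_1\cdots d_{c-1}$.

We say that $V$ \emph{descends to} $W$ if one can pass from $V$ to $W$ in finitely many steps, each of which is either a descending biliaison or the replacement of a scheme by an arbitrary scheme with the same cohomology. Biliaisons of height zero and deformations with constant cohomology are steps of the second kind. Hence in a class with the Lazarsfeld-Rao property, in any of the forms mentioned in the introduction, every member descends to a minimal one.

The first lemma is standard (see \cite{H1}, and compare \cite{Go} for part (b)). We include a proof because our schemes need not be generically complete intersections.

\begin{lemma}\label{cross}
Let $I$ be the ideal of a scheme, let $C\subset I$ be a homogeneous complete intersection of height $c-1$, and let $I'\supset C$ be a proper homogeneous ideal.
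\begin{enumerate}
\item[(a)] If $I'/C\cong(I/C)(-e)$, then $I'$ is unmixed of height $c$ and doubly linked to $I$.
\item[(b)] Such an isomorphism exists if $I'$ has height at least $c$ and
$$I=C+(G_1,\ldots,G_m),\qquad I'=C+(G_1',\ldots,G_m')$$
for forms with $\deg G_i'=\deg G_i+e$ and $G_iG_j'-G_jG_i'\in C$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute in $S/C$. For (a), choose a regular form $F\in\m I$ and let $F'\in I'$ be its image. Then $F'$ is regular and $F'I=FI'$. Hence $J=(F):I$ is equal to $(F'):I'$. Since $J$ contains $F$ and $F'$,
\begin{equation}\label{colon}
F'\cdot((F):J)=(FF'):J=F\cdot((F'):J).
\end{equation}
As $I$ is unmixed, $(F):J=I$ by \cite{PS}. Therefore $(F'):J=I'$, which proves (a).

For (b), take general forms $R_i$ such that the products $R_iG_i$ have the same large degree. Then $F=\sum R_iG_i$ and $F'=\sum R_iG_i'$ are both regular, and $FG_j'=F'G_j$ for all $j$. Thus $FI'=F'I$.
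\end{proof}

For the rest of this section we fix a scheme $V_0$, with ideal $I_0$, and an integer $h\geq1$. For $0\leq e\leq h$ let $L_e$ be the lexsegment ideal with the Hilbert function of $x_0^eI_0$. Let $\rho$ be the largest degree of a minimal generator of any of the $L_e$. The regularity of a lexsegment ideal is its largest generator degree \cite{EK}, and its graded Betti numbers are the largest possible for its Hilbert function \cite{P}. Thus every ideal with the Hilbert function of some $L_e$ has regularity at most $\rho$.

The next lemma uses maximal growth to produce a common factor, as in \cite{BGM}.

\begin{lemma}\label{factor}
Let $0\leq e\leq h$, and let $I$ be a homogeneous ideal with $\dim_k[I]_j=\dim_k[I_0]_{j-e}$ for $j\leq\rho+1$. Then $I_{\leq\rho}=QJ$, where $Q$ is a form of degree $e$ and $J$ is an ideal with the Hilbert function of $I_0$.
\end{lemma}

\begin{proof}
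The ideals $I_{\leq\rho}$ and $L_e$ have the same Hilbert function up to degree $\rho$. By Macaulay's theorem,
$$\dim_k[L_e]_{\rho+1}\leq\dim_k[I_{\leq\rho}]_{\rho+1}\leq\dim_k[I]_{\rho+1}=\dim_k[L_e]_{\rho+1}.$$
So $I_{\leq\rho}$ has the least possible growth from degree $\rho$ to degree $\rho+1$. By Gotzmann's persistence theorem \cite[4.3.3]{BH} the same holds in all higher degrees, and $I_{\leq\rho}$ has the Hilbert function of $L_e$.

Write $I_{\leq\rho}=QJ$, where $Q$ is the greatest common divisor. The Hilbert series satisfy $z^{\deg Q}H_J=z^eH_{I_0}$. Neither $J$ nor $I_0$ lies in a prime of height one, so $H_J/H_S$ and $H_{I_0}/H_S$ are polynomials congruent to $1$ modulo $(1-z)^2$. Hence $\deg Q=e$ and $H_J=H_{I_0}$.
\end{proof}

Now fix an integer $a\geq\rho+h+1$. For $0\leq e\leq h$ we say that a scheme $W$ satisfies condition $(\star_e)$ if
$$\dim_k[I_W]_j=\dim_k[I_0]_{j-e}\quad\text{for all } j\leq a-h+e,$$
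and each $M^i(W)$ has the Hilbert function of $M^i(V_0)(-e)$. This condition passes to every scheme with the same cohomology as $W$.

\begin{prop}\label{trap}
Let $W$ be a scheme satisfying $(\star_e)$.
\begin{enumerate}
\item[(a)] If $e\geq1$, then $W$ is not a complete intersection and $\deg W>a-h+e$.
\item[(b)] If $e\geq1$ and $W'$ is obtained from $W$ by a biliaison of height $-m<0$, then $m\leq e$ and $W'$ satisfies $(\star_{e-m})$.
\item[(c)] If $e=0$, then $P_W=P_{V_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $I=I_W$ and $\nu=a-h+e\geq\rho+1$. By Lemma~\ref{factor} we have $I_{\leq\rho}=QJ$, where $\deg Q=e$ and $J$ has height $c$. Comparing Hilbert functions gives $I_{\leq\nu}=QJ$.

(a) The ideal $I_{\leq\nu}$ has height one and is not principal, so $I$ is not a complete intersection. After a change of coordinates, $S/I$ is a finite torsionfree module of rank $\deg W$ over $k[x_c,\ldots,x_n]$. The characteristic polynomials of $x_0,\ldots,x_{c-1}$ on this module give a regular sequence of $c$ forms of degree $\deg W$ in $I$. Hence $\deg W>\nu$.

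(b) Let $\varphi:I/C\to I_{W'}/C$ be the isomorphism defining the biliaison. It lowers degrees by $m$. The main point is that $C'=C_{\leq\nu}$ is zero. Since $C'$ is generated by a regular sequence of multiples of $Q$, it is zero or principal.

The ideal $QJ$ has regularity at most $\rho$, so its generators and their relations are generated in degrees at most $\nu$. In these degrees $C$ and $C'$ agree. Therefore the map $J\to S/C$, $\xi\mapsto\varphi(Q\xi)$, lifts to a homogeneous map $J\to S/C'$. The grade of $J$ on $S/C'$ is at least $c-1\geq2$, so $\operatorname{Hom}_S(J,S/C')=S/C'$. We obtain $Q'\in S_{e-m}$ with
$$\varphi(Q\xi)\equiv Q'\xi \pmod C\qquad\text{for all }\xi\in J.$$
If $Q'=0$, the injectivity of $\varphi$ gives $QJ\subset C$. Then $QJ=C'$, which is impossible as $J$ has height $c$. Thus $Q'\neq0$, and in particular $m\leq e$.

Suppose that $C'=(F)\neq0$, and write $F=Q\xi$ with $\xi\in J$. Since $\varphi(F)=0$, the nonzero form $Q'\xi$ lies in $C$. Its degree is $\deg F-m$, whereas $\deg F$ is the initial degree of $C$. This contradiction shows that $C'=0$. Consequently $\dim_k[I_{W'}]_j=\dim_k[I]_{j+m}$ for $j\leq\nu-m$. Together with \eqref{bil} this gives $(\star_{e-m})$.

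(c) Here $I_{\leq\rho}=J$, and both $S/J$ and $S/I_0$ have dimension $\delta$ and regularity at most $\rho-1$. The module $H^\delta_\m(S/I)$ is a quotient of $H^\delta_\m(S/J)$. The lower local cohomology modules of $S/I$ have the Hilbert functions of those of $S/I_0$. Hence $S/I$ has regularity at most $\rho-1$ as well, and $I=I_{\leq\rho}=J$.
\end{proof}

We call a polynomial \emph{$h$-decomposable} if it can be written as
\begin{equation}\label{dec}
\sum_{j=0}^{h-1}z^j\prod_{i=1}^{c-1}(1-z^{d_{ji}})
\end{equation}
with positive integers $d_{ji}$.

\begin{cor}\label{crit}
Let $V$ be a scheme with $M^i(V)\cong M^i(V_0)(-h)$ for all $i<\delta$ and
$$P_V=z^hP_{V_0}+(1-z)\Delta,\qquad \Delta\equiv1+z+\cdots+z^{h-1}\pmod{z^{a+1}}.$$
If $\Delta$ is not $h$-decomposable, then every scheme to which $V$ descends satisfies $(\star_e)$ for some $e$ with $1\leq e\leq h$.
\end{cor}

\begin{proof}
We have $1-P_V\equiv z^h(1-P_{V_0})$ modulo $z^{a+1}$, so $V$ satisfies $(\star_h)$. By Proposition~\ref{trap}(b), the conclusion can fail only if a sequence of steps, whose heights add up to $-h$, leads to a scheme $W$ satisfying $(\star_0)$. Repeated use of \eqref{bil} then shows that $(P_V-z^hP_W)/(1-z)$ is $h$-decomposable. By Proposition~\ref{trap}(c) this polynomial is $\Delta$.
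\end{proof}

We will disprove decomposability by looking at a single coefficient.

\begin{lemma}\label{coeff}
Let $\Delta$ be the polynomial \eqref{dec} and set $\lambda_{ji}=j+d_{ji}$. Assume that
$$\Delta\equiv1+z+\cdots+z^{h-1}-\sum_{\lambda\in X}z^\lambda\pmod{z^{2a+3-h}},$$
where $X$ is a multiset of $h(c-1)$ integers in the interval $[a+1,\,2a+2-h]$. Then $X$ is the multiset of all the $\lambda_{ji}$. Moreover, for $2a+3-h\leq N<3a+5-2h$, the coefficient of $z^N$ in $\Delta$ is the number of triples $(j,i,i')$ with $i<i'$ and $\lambda_{ji}+\lambda_{ji'}=N+j$.
\end{lemma}

\begin{proof}
Expanding the products gives
$$\Delta-\sum_jz^j=-\sum_{j,i}z^{\lambda_{ji}}+\sum_{j,\ i<i'}z^{\lambda_{ji}+\lambda_{ji'}-j}-\cdots.$$
The terms of least degree all belong to the first sum and cannot cancel. Hence every $\lambda_{ji}$ is at least $a+1$. The exponents in the second sum are then at least $2a+3-h$, and those in the later sums are at least $3a+5-2h$. Thus $X$ consists of the $\lambda_{ji}$ that are at most $2a+2-h$. As $X$ has $h(c-1)$ elements, these are all the $\lambda_{ji}$. In the stated range of degrees only the second sum contributes.
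\end{proof}

\section{Examples in Every Even Liaison Class}

In this section we construct, in the even class of any scheme $V_0$, a scheme to which Corollary~\ref{crit} applies. The following version of Bertini's theorem lets us treat the forms in the construction as indeterminates.

\begin{lemma}\label{bertini}
Let $T$ be a polynomial ring over $k$ whose variables have positive degrees, and let $\fb\subset T$ be a homogeneous ideal of height $c'\leq c$. Substitute for each variable a general form of the same degree, taken either from $S$ or from $I_0$. In the latter case assume that the degree exceeds the degrees of the minimal generators of $I_0$.
\begin{enumerate}
\item[(a)] The ideal $\fb S$ has height at least $c'$.
\item[(b)] Suppose that $c'=c$ and that $T/\fb$ is smooth over $k$ at the minimal primes of $\fb$ of height $c$. Then $\fb S_\fP=\fP S_\fP$ for every prime $\fP$ of height $c$ that contains $\fb S$ but not $I_0$.
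\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ is infinite, it suffices to argue over its algebraic closure. On each standard affine chart of $\PP^n$ the forms define a map to $\operatorname{Spec}T$. At any point outside $V_0$, the value and the differential of this map can be prescribed arbitrarily by the choice of the forms. Consider the pairs consisting of such a point and a choice of forms. Those pairs that map into a given closed set of codimension $c'$ have codimension $c'$. As $V_0$ has codimension $c$, this proves (a).

In (b), the scheme $\operatorname{Spec}T/\fb$ is smooth of codimension $c$ outside a closed set of codimension at least $c+1$. For general forms the preimage of that set in $\PP^n\setminus V_0$ again has codimension at least $c+1$. The pairs at which the map meets the smooth part without being transversal to it have codimension $c+(n-c+1)>n$, so they do not occur for general forms.
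\end{proof}

\begin{thm}\label{main}
Let $V_0\subset\PP^n$ be any scheme of codimension $c\geq3$. For every sufficiently large $a$ there is a scheme $V$, evenly linked to $V_0$ and with $M^i(V)\cong M^i(V_0)(-2)$, that has the following property. If $V$ descends to $W$, then $\deg W\geq a$, the scheme $W$ is not a complete intersection, and for $e=1$ or $e=2$ the modules $M^i(W)$ have the Hilbert functions of the modules $M^i(V_0)(-e)$.
\end{thm}

\begin{proof}
We use Section 2 with $h=2$ and $a\geq\max\{\rho+3,31\}$. The construction depends on an integer $b$, which will be $2$ here and $5$ in the next section. Choose general forms
$$f,\ g,\ g_1,\ldots,g_{c-3}\in I_0\quad\text{of degrees}\quad a,\ a+2b-1,\ a+30,\ldots,a+30,$$
general linear forms $t,\ell$, a general quadric $q$, and general forms $p,v,y$ of degree $b$. Set $\fg=(g_1,\ldots,g_{c-3})$ and
$$A=tg-pvf,\qquad B=pyf.$$
The scheme $V$ will be defined by
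\begin{equation}\label{I3}
I_3=\fg+(tf,\ qyg,\ A,\ B)+t^2I_0.
\end{equation}

We first connect $I_0$ to $I_3$ by three biliaisons. Put $q'=q+t\ell$ and $A'=\ell A+qg=q'g-\ell pvf$. When the forms are regarded as indeterminates, each of
$$(f,\ \ell yg,\ q'),\qquad (A',\ \ell B,\ t),\qquad (tf,\ qyg)$$
is a regular sequence modulo $\fg$. By Lemma~\ref{bertini}(a) the same is true in $S$. So we have two basic double links, of heights $2$ and $1$:
$$I_1=\fg+(f,\ \ell yg)+q'I_0,\qquad I_2=\fg+(A',\ \ell B)+tI_1.$$
Here $A'$ and $\ell B$ lie in $I_1$ because $f$ and $q'g$ do.

Let $C=\fg+(tf,qyg)$. The identity $yA'+v\ell B=qyg+t\ell yg$ shows that
$$I_2=C+(A',\ \ell B)+tq'I_0,\qquad\text{while}\qquad I_3=C+(A,\ B)+t^2I_0.$$
The ideal $I_3$ has height at least $c$. Indeed, a prime containing it contains either $I_0$ or $\fg+(t,pvf,pyf,qyg)$, and Lemma~\ref{bertini}(a) applies to the latter ideal. We match the generators $A',\ \ell B,\ tq'\xi$ with $A,\ B,\ t^2\xi$, where $\xi$ runs over homogeneous generators of $I_0$. The cross products that do not vanish identically are
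\begin{align*}
A\cdot\ell B-B\cdot A'&=-pf\cdot qyg,\\
A\cdot tq'\xi-t^2\xi\cdot A'&=-pvq\xi\cdot tf,\\
B\cdot tq'\xi-t^2\xi\cdot\ell B&=pyq\xi\cdot tf,
\end{align*}
and they lie in $C$. By Lemma~\ref{cross}, $I_3$ defines a scheme $V$ that is obtained from $I_2$ by a biliaison of height $-1$. Hence $V$ is evenly linked to $V_0$, and $M^i(V)\cong M^i(V_0)(-2)$.

Next we compute the Hilbert series. Apart from $\fg$, the three complete intersections have types $(a,a+3b)$, $(a+2b+1,a+2b+1)$ and $(a+1,a+3b+1)$. By \eqref{bil} we have $P_V=z^2P_{V_0}+(1-z)\Delta$ with $\Delta=D\cdot(1-z^{a+30})^{c-3}$, where
\begin{align*}
zD={}&z(1+z)(1-z^a)(1-z^{a+3b})+(1-z^{a+2b+1})^2\\
&-(1-z^{a+1})(1-z^{a+3b+1}).
\end{align*}
This simplifies to
\begin{equation}\label{D}
D=1+z-z^{a+1}-2z^{a+2b}-z^{a+3b+1}+z^{2a+3b}+z^{2a+4b+1}.
\end{equation}

Now let $b=2$, and suppose that $\Delta$ is $2$-decomposable. Lemma~\ref{coeff} applies to the multiset $X$ consisting of
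$$a+1,\ a+4,\ a+4,\ a+7$$
and $c-3$ copies each of $a+30$ and $a+31$. The coefficient of $z^{2a+6}$ in $\Delta$ is $1$, so two members of $X$ must add up to $2a+6$ or $2a+7$. But the sum of two members of $X$ is either $2a+5$ or at least $2a+8$. Thus $\Delta$ is not $2$-decomposable. The theorem follows from Corollary~\ref{crit} and Proposition~\ref{trap}(a).
\end{proof}

\begin{cor}\label{LRfails}
Let $\cL$ be any even liaison class of codimension $c\geq3$ in $\PP^n$.
\begin{enumerate}
\item[(a)] The class $\cL$ has members of arbitrarily large degree that do not descend to any minimal member. In particular, $\cL$ does not have the Lazarsfeld-Rao property.
\item[(b)] If $\cL$ is not arithmetically Cohen-Macaulay, then for every $h\geq0$ there are members of $\cL^{h+2}$ of arbitrarily large degree that do not descend to any member of $\cL^0\cup\cdots\cup\cL^h$.
\item[(c)] There are $W\in\cL$ of arbitrarily large degree such that no member of $\cL$ with the same cohomology as $W$ admits a descending biliaison.
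\end{enumerate}
\end{cor}

\begin{proof}
For (b), apply Theorem~\ref{main} to a scheme $V_0\in\cL^h$. One exists, by basic double linkage from $\cL^0$. This also gives (a), unless $\cL$ is arithmetically Cohen-Macaulay. In that case take any $V_0\in\cL$ and $a>\deg V_0$.

For (c), take $V\in\cL$ as in the theorem, and let $W$ have least degree among the members of $\cL$ to which $V$ descends. Then $\deg W\geq a$. A descending biliaison lowers the degree and stays in $\cL$, so $W$ has the asserted property.
\end{proof}

Because we allowed a scheme to be replaced by any other one with the same cohomology, the theorem also answers the question of Huneke and Ulrich. We use their result \cite[2.4]{HU}: if a monomial ideal of finite colength is licci, even only after localizing at the homogeneous maximal ideal, then those of its minimal monomial generators that are not pure powers generate an ideal of height at most one.

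\begin{cor}\label{monomial}
For every $c\geq3$ there is a homogeneously licci ideal of finite colength in $k[x_1,\ldots,x_c]$ whose Hilbert function is not that of a licci monomial ideal.
\end{cor}

\begin{proof}
Let $V_0$ be a $k$-rational point of $\PP^c$ and let $V$ be as in Theorem~\ref{main}. Reducing the links from $V$ to $V_0$ modulo a general linear form, we see that a general Artinian reduction of $I_V$ is homogeneously licci.

Suppose that a licci monomial ideal $\fb\subset k[x_1,\ldots,x_c]$ has the same Hilbert function as this reduction. Then $\fb S$ defines a scheme with the same cohomology as $V$. If $\fb$ is not a complete intersection, then by the result just quoted some variable $x_j\notin\fb$ divides all its minimal generators that are not pure powers. Hence $\fb=C+x_j(\fb:x_j)$, where $C$ is generated by the pure powers of the other variables in $\fb$. So $\fb$ is a basic double link of $\fb:x_j$, which is a licci monomial ideal of smaller colength. Repeating this step shows that $V$ descends to a complete intersection, contrary to Theorem~\ref{main}.
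\end{proof}

\begin{example}
Let $V_0$ be a $k$-rational point of $\PP^3$. Then $L_e=x_0^e(x_0,x_1,x_2)$, so $\rho=3$. Since $\fg=0$, the proof of Theorem~\ref{main} requires only $a\geq7$. For $a=7$ we obtain a licci scheme of degree $215$. Its $h$-vector, read off from $z^2+D/(1-z)^2$, is
$$(1,3,6,7,9,11,13,15,16,17,18,17,16,15,13,11,9,7,5,3,2,1).$$
No zero-dimensional subscheme of $\PP^3$ with this $h$-vector is obtained from a complete intersection by ascending biliaisons. No licci monomial ideal in three variables has a quotient with this Hilbert function.
\end{example}

The chains of links studied in \cite{HMNU} and \cite{K} are covered by our notion of descent.

\begin{remark}\label{links}
Suppose that $W$ is linked to $Z$ by a complete intersection of type $d_1\leq\cdots\leq d_c$, and $Z$ to $W'$ by one of type $e_1\leq\cdots\leq e_c$, where $e_i\leq d_i$ for all $i$. This is automatic if the second link has the smallest possible degrees. Then $W$ descends to $W'$. Hence every even class of codimension at least three has members that cannot be joined to a minimal member by an even number of links of nonincreasing degrees.
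\begin{proof}
Let $\fa=(F_1,\ldots,F_c)$ define the first link, with $\deg F_i=d_i$. There is an exact sequence
$$0\to\omega_{S/I_Z}(n+1-\textstyle\sum d_i)\to S/\fa\to S/I_W\to0,$$
and another with $W$ and $Z$ interchanged. Together with local duality, they show that the cohomology of $W$ depends only on $Z$ and on the type of $\fa$. This settles the case of equal types.

Otherwise let $i$ be least with $e_i<d_i$. Since $(I_Z)_{\leq e_i}$ has height at least $i$, there is a form $G\in I_Z$ of degree $e_i$ that is regular modulo $F_1,\ldots,F_{i-1}$. For $j=c,\ldots,i+1$ in turn, add to $F_j$ a general combination of $F_1,\ldots,F_{j-1}$ of degree $d_j$. This makes $F_j$ regular modulo $(F_1,\ldots,F_{i-1},G,F_{j+1},\ldots,F_c)$, because the associated primes of that ideal have height less than $c$ and so do not contain $\fa$.

Now replace $F_i$ by $G$. By \eqref{colon}, the new residual of $Z$ is obtained from $W$ by a biliaison of height $e_i-d_i<0$. It is nonempty, as its degree is at least $\deg W'$. The new type is $(e_1,\ldots,e_i,d_{i+1},\ldots,d_c)$, and we conclude by induction.
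\end{proof}
\end{remark}

\section{Reduced Examples in $\PP^n$}

The ideal \eqref{I3} is not radical, since it contains $t^2I_0$ but not $tI_0$. In this section we show that the failure of the Lazarsfeld-Rao property does not depend on nilpotents. Two more biliaisons replace the common factor $t^2$ by a squarefree form of degree five. We first carry out the local computation that will give reducedness.

\begin{lemma}\label{generic}
Let $T$ be the polynomial ring over a field in the twelve variables $f,g,p,q,r,s,t,u,v,w,w',y$. Set $A=tg-pvf$ and
\begin{gather*}
U=rt+uq,\qquad Y=ry-sw,\qquad K=uqyg+swA,\\
A^*=rA+uqg,\qquad B^*=pfY,\\
\fa=(tuU,\ tuf,\ K,\ uA^*,\ wA^*,\ uB^*,\ w'B^*).
\end{gather*}
If $\fP\supset\fa$ is a prime of height at most three, then $\fP$ has height three and $\fa T_\fP=\fP T_\fP$.
\end{lemma}

\begin{proof}
We work in $T_\fP$ and use the identities
$$A^*=Ug-rpvf,\qquad yA^*-K=AY,\qquad yA^*+vB^*-K=tgY.$$
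Note that if $\fP$ contains three variables, then it is generated by them.

First assume that $u\notin\fP$. Then $\fa=(A^*,B^*)+t\,(U,f,gY)$. If $t\notin\fP$, this is $(U,f,gY)$. Since $U$ can replace $q$ as a variable, it is a radical ideal of height three. If $t\in\fP$, there are two possibilities.

Suppose $pf\in\fP$. Then $qg\in\fP$, so $\fP$ is one of $(t,p,q)$, $(t,p,g)$, $(t,f,q)$, $(t,f,g)$. None of these contains $Y$ or $(U,f,gY)$. Thus $\fa=(t,A^*,B^*)=(t,qg,pf)=\fP$.

Suppose $pf\notin\fP$. Then $\fa=(t,\ uqg-rpvf,\ ry-sw)$. This ideal lies in neither $(t,q,g)$ nor $(t,s,w)$. So one of $q,g$ and one of $s,w$ is a unit, and the Jacobian criterion gives the assertion.

Now assume that $u\in\fP$. We have
$$\fa+(u)=(u,\ swA,\ rwA,\ w'pfY).$$
If $wA\notin\fP$, then $\fP=(u,r,s)$. Here $tf$ is a unit, so $u\in\fa$ and $\fa=\fP$. From now on let $wA\in\fP$. Then $\fP\neq(u,r,s)$, so $r$ or $s$ is a unit.

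If $tf\notin\fP$, then $u\in\fa$ and $\fa=(u,wA,w'pY)$, and $A$ can replace $g$ as a variable. Since $w'pY\notin(u,w,A)$, exactly one of $w,A$ lies in $\fP$. Thus $\fa$ is $(u,w,w'pry)$ or $(u,A,w'pY)$. Both are radical of height three.

If $tf\in\fP$, the conditions $wA\in\fP$ and $w'pfY\in\fP$ leave the four primes
$$(u,f,w),\quad(u,f,g),\quad(u,t,f),\quad(u,t,p).$$
In each case $w'Y$ is a unit, so $pf\in\fa$. For the first two primes $tU$ is a unit, so $\fa$ contains $u$, $f$ and $wg$, which generate $\fP$. For the last two $w$, $q$ and $g$ are units. Then $\fa$ contains $A^*$ and $K$, hence $A$, and hence $uqg=A^*-rA$ and $tg=A+pvf$. Again $\fa=\fP$.
\end{proof}

\begin{thm}\label{reduced}
Let $V_0\subset\PP^n$ be a reduced scheme of codimension $c\geq3$. For every sufficiently large $a$ there is a reduced scheme $V$, evenly linked to $V_0$ and with $M^i(V)\cong M^i(V_0)(-5)$, that has the following property. If $V$ descends to $W$, then $\deg W\geq a-3$, the scheme $W$ is not a complete intersection, and for some $e$ with $1\leq e\leq5$ the modules $M^i(W)$ have the Hilbert functions of the modules $M^i(V_0)(-e)$.
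\end{thm}

\begin{proof}
We use Section 2 with $h=5$ and $a\geq\max\{\rho+6,37\}$. Construct $I_3$ as in the proof of Theorem~\ref{main}, with $b=5$. In addition choose general linear forms $u,w,w'$, a general quadric $r$ and a general form $s$ of degree $6$. The expressions $U,Y,K,A^*,B^*$ of Lemma~\ref{generic} are then homogeneous.

By Lemma~\ref{bertini}(a), both $(wA,w'B,u)$ and $(tuf,K)$ are regular sequences modulo $\fg$. We form the basic double link
$$I_4=\fg+(wA,\ w'B)+uI_3$$
and let $C=\fg+(tuf,K)$. Since $uqyg=K-s\cdot wA$, we have
$$I_4=C+(uA,\ wA,\ uB,\ w'B)+ut^2I_0.$$
The scheme $V$ will be defined by
$$I_5=C+(uA^*,\ wA^*,\ uB^*,\ w'B^*)+tuU\,I_0.$$
A prime containing $I_5$ contains $I_0$ or $\fg+\fa S$, so $I_5$ has height at least $c$ by Lemmas~\ref{generic} and \ref{bertini}(a). Match the generators of $I_4$ and $I_5$ in the order displayed. For $\xi\in I_0$ we find
\begin{align*}
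A\cdot B^*-B\cdot A^*&=-pf\cdot K,\\
A\cdot tuU\xi-ut^2\xi\cdot A^*&=-pvqu\xi\cdot tuf,\\
B\cdot tuU\xi-ut^2\xi\cdot B^*&=p\xi\,(uqy+tsw)\cdot tuf.
\end{align*}
Every cross product is a multiple of one of these, and so lies in $C$. By Lemma~\ref{cross}, $I_5$ defines a scheme $V$ obtained from $I_4$ by a biliaison of height $2$. Thus $V$ is evenly linked to $V_0$ and $M^i(V)\cong M^i(V_0)(-5)$.

Next we show that $V$ is reduced. As $I_5$ is unmixed, it is enough to localize at its minimal primes $\fP$, which have height $c$. If $\fP\supset I_0$, then $\fP$ is a minimal prime of $I_0$, so $tuU\notin\fP$ by the general choice of the forms. Since $tuU\,I_0\subset I_5\subset I_0$, the ideals $I_5$ and $I_0$ agree locally at $\fP$. If $\fP\not\supset I_0$, then $I_5$ agrees locally with $\fg+\fa S$. Lemma~\ref{generic}, applied over the algebraic closure of $k$, shows that Lemma~\ref{bertini}(b) applies to this ideal. In both cases $I_5S_\fP=\fP S_\fP$.

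It remains to verify the hypothesis of Corollary~\ref{crit}. Apart from $\fg$, the last two complete intersections have types $(a+11,a+11)$ and $(a+2,a+17)$. By \eqref{bil} we have $P_V=z^5P_{V_0}+(1-z)\Delta$ with $\Delta=D^*\cdot(1-z^{a+30})^{c-3}$, where, with $D$ as in \eqref{D},
\begin{align*}
D^*={}&z^3D+z^2(1-z^{a+11})^2+(1+z)(1-z^{a+2})(1-z^{a+17})\\
={}&1+z+z^2+z^3+z^4-(z^{a+2}+z^{a+17})(1+z+z^2)-4z^{a+13}\\
&+z^{2a+18}(1+z+z^2)+2z^{2a+24}.
\end{align*}
Suppose that $\Delta$ is $5$-decomposable. Lemma~\ref{coeff} applies to the multiset $X$ obtained by adding $a$ to
$$2,\ 3,\ 4,\ 13,\ 13,\ 13,\ 13,\ 17,\ 18,\ 19$$
and to $c-3$ copies of $30,\ldots,34$. The coefficient of $z^{2a+24}$ in $\Delta$ is $2$. So there are exactly two triples $(j,i,i')$ with $i<i'$ and
$$\lambda_{ji}+\lambda_{ji'}=2a+24+j,\qquad 0\leq j\leq4.$$
The only sum of two members of $X$ between $2a+24$ and $2a+28$ is $(a+13)+(a+13)$, which forces $j=2$. Hence the number of triples is $\binom{\mu}{2}$, where $\mu$ is the number of indices $i$ with $\lambda_{2i}=a+13$. But $\binom{\mu}{2}$ is never $2$. Thus $\Delta$ is not $5$-decomposable, and Corollary~\ref{crit} and Proposition~\ref{trap}(a) complete the proof.
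\end{proof}

Arguing as for Corollary~\ref{LRfails}(a), and then taking $V_0$ to be a point, we obtain:

\begin{cor}
If an even liaison class of codimension at least three has a reduced member, then it has reduced members of arbitrarily large degree that do not descend to any minimal member. In particular, if $k$ is algebraically closed and $n\geq3$, there are licci sets of distinct points in $\PP^n$ that cannot be obtained from a complete intersection by ascending biliaisons and deformations with constant Hilbert function.
\end{cor}

Two questions are left open. Our examples contain $V_0$ as a proper union of components, and we do not know whether every integral scheme descends to a minimal member of its class. Also, what we have disproved is the second half of the Lazarsfeld-Rao property. We do not know whether the first half survives, that is, whether the minimal members of an even class of codimension at least three are always deformations of one another.

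\end{document}
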